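# A short proof of the Riesz transform characterization of H¹ and BMO on Ahlfors regular sets with small oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Mitrea, I. Mitrea and M. Mitrea proved that the Riesz transforms characterize $H^1$ and BMO on the boundary of an Ahlfors regular domain whose unit normal has small mean oscillation. Their proof rests on the solvability of boundary value problems in such domains. We give a direct proof from a sawtooth construction and one Rellich identity on a smooth periodic graph. Compact and unbounded boundaries are treated together.

## 1. Introduction

### The theorem

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be open. Put $\Sigma=\partial\Omega$ and $\sigma=\mathcal H^{n-1}|_\Sigma$. The *surface balls* are the sets $\Sigma(x,r)=\Sigma\cap B(x,r)$ with $x\in\Sigma$, and $\langle g\rangle_S$ is the $\sigma$-average of $g$ over $S$. Throughout, $\Omega$ is an *Ahlfors regular domain*. This means that
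$$C_0^{-1}r^{n-1}\le\sigma(\Sigma(x,r))\le C_0r^{n-1}\qquad(x\in\Sigma,\ 0<r<2\operatorname{diam}\Sigma),$$
and that the measure theoretic outer unit normal $\nu$ exists $\sigma$-a.e. Thus $\nabla 1_\Omega=-\nu\sigma$. Our hypothesis is:

**(H$_\delta$)** There is $r_0\in(0,\operatorname{diam}\Sigma]$, with $r_0=\infty$ if $\Sigma$ is unbounded, such that $\langle|\nu-\langle\nu\rangle_S|\rangle_S\le\delta$ for every surface ball $S$ of radius less than $r_0$.

Let $k(Y)=2Y/(\omega_{n-1}|Y|^n)$, where $\omega_{n-1}$ is the area of the unit sphere. The Riesz transforms are
$$R_jf(x)=\lim_{\rho\to0}\int_{|x-y|>\rho}k_j(x-y)f(y)\,d\sigma(y),\qquad 1\le j\le n .$$
If $\Sigma$ is compact, put $\widetilde R_j=R_j$. Otherwise $\widetilde R_j$ is the modified transform, with kernel $k_j(x-y)-k_j(-y)1_{|y|>1}$.

Let $\mathcal C\ell_n$ be the Clifford algebra generated by $\mathbb R^n$, with $v^2=-|v|^2$ for $v\in\mathbb R^n$. Left multiplication by a unit vector is an isometry for its Euclidean norm. On $\mathcal C\ell_n$-valued functions put $R=\sum_je_jR_j$. Complex scalars are handled by taking real and imaginary parts.

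The space $H^1$ is the Coifman–Weiss atomic Hardy space of $(\Sigma,\sigma)$. As usual, when $\Sigma$ is compact the constant $1/\sigma(\Sigma)$ counts as an atom and the BMO norm includes the mean.

**Theorem.** *There is $\delta=\delta(n,C_0)>0$ such that* (H$_\delta$) *implies the following.*

*(a) For $f\in L^1(\Sigma;\mathcal C\ell_n)$, and in particular for scalar $f\in L^1$,*
$$f\in H^1\iff R_1f,\dots,R_nf\in L^1\iff Rf\in L^1,$$
*and $\|f\|_{H^1}\approx\|f\|_1+\sum_j\|R_jf\|_1\approx\|f\|_1+\|Rf\|_1$.*

*(b) A function $b$ is in* BMO *if and only if $b=g_0+\sum_{j=1}^n\widetilde R_jg_j$ with $g_0,\dots,g_n\in L^\infty$. One can take $\sum_j\|g_j\|_\infty\le C\|b\|_{\rm BMO}$, where $g_0$ is measured modulo constants if $\Sigma$ is unbounded.*

*The constants depend only on $n$ and $C_0$ and, if $\Sigma$ is compact, on $r_0$ and $\operatorname{diam}\Sigma$.*

Condition (H$_\delta$) holds if $\|\nu\|_{\rm BMO}<\delta$. It also holds if $\Sigma$ is compact and $\operatorname{dist}(\nu,{\rm VMO})<\delta$, in particular if $\Sigma$ is compact and $\nu\in{\rm VMO}$. So the Theorem contains the main results of [MMM] (Theorems 1.4–1.6), their Clifford-valued forms (Theorems 3.5 and 4.5), and the extension to $\delta$-oscillating domains remarked on there.

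### Previous work

For a hyperplane, the characterizations of $H^1$ and BMO go back to Stein–Weiss [SW1] and Fefferman–Stein [FS]. Fabes and Kenig [FK] characterized $H^1$ on compact $C^1$ boundaries. The general theorem is due to Mitrea, Mitrea and Mitrea [MMM], and theirs is the only proof I know of.

Like the classical proof, [MMM] uses the subharmonicity of $|u|^\theta$ for some $\theta<1$, where $u=k*(f\sigma)$. It majorizes $|u|^\theta$ by a harmonic function on each side of $\Sigma$. This requires:

- solvability of the $L^p$ Dirichlet problem in these domains for $p$ near $1$;
- a comparison principle, proved separately for bounded domains, exterior domains and unbounded boundaries, using Green functions built from the inverse of the single layer potential or from the regularity problem in Lorentz spaces;
- the two-sided NTA property, a Fatou theorem, jump relations, and a theorem on normal traces in $H^1$.

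Much of this is quoted from the authors' monographs.

### What is new

The proof is new, and it uses none of the items above. They are replaced by a local estimate for subharmonic functions $w\ge0$ (Proposition 5). If $g$ bounds the boundary values of $w$, the estimate says that at scales below $r_0$
$$Nw\le K\,Mg+\varepsilon\,M_s(Nw).$$
Here $N$ is the nontangential maximal operator, $M$ and $M_s$ are Hardy–Littlewood maximal operators, and $s>1$ is arbitrary. The last term can then be absorbed.

The estimate holds for the following reason. After normalization, the set $\{Nw>\Lambda\}$ has measure $O(\Lambda^{-s})$ locally. Covering it by a sawtooth gives a Lipschitz graph whose Dirichlet energy is also $O(\Lambda^{-s})$. On a graph, harmonic measure is bounded *linearly* by surface measure plus Dirichlet energy (Lemma 3). So the discarded set costs only $O(\Lambda^{1-s})$.

Several ingredients are known ideas, reproved here in the form needed. The subharmonicity is due to Stein and Weiss [SW1, SW2]. Sawtooth regions are classical [C]. Lemma 1 is a version of Semmes' decomposition [Se]. Kenig and Toro [KT] applied that decomposition to harmonic measure, and [BEGTZ] obtained it in this generality by De Giorgi's methods. Estimating harmonic measure by a Rellich identity is due to Jerison and Kenig [JK]; for periodic graphs see [AA].

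### Standard facts used

Besides textbook analysis we use two facts. Neither involves a smallness condition, and both are also background for [MMM].

**(F1) Calderón–Zygmund theory** ([CMM], [D, Part III], [Ma, Ch. 20]). Suppose that a fixed proportion of every surface ball lies on a rotated graph of a $1$-Lipschitz function. Then:

- for $f\in L^1$, the limit $R_jf$ exists a.e., and the supremum of the moduli of the truncated integrals is in $L^{1,\infty}$;
- $R_j:H^1\to L^1$ and $\widetilde R_j:L^\infty\to{\rm BMO}$ are bounded;
- $\int gR_j\alpha\,d\sigma=-\int\alpha\widetilde R_jg\,d\sigma$ for every $g\in L^\infty$ and every atom $\alpha$.

The hypothesis of (F1) is verified after Lemma 1.

**(F2) Hardy spaces on Ahlfors regular sets** ([CW], [MS], [AM]). The dual of $H^1$ is BMO. For $f\in L^1$ put $f^\sharp(x)=\sup r^{1-n}|\int f\varphi\,d\sigma|$. The supremum is over $r>0$ and Lipschitz functions $\varphi$ on $\Sigma$, supported in $\Sigma(x,r)$, with
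$$|\varphi|\le1,\qquad|\varphi(y)-\varphi(z)|\le(|y-z|/r)^{1/2}.$$
If $f^\sharp\in L^1$, then $f\in H^1$ and $\|f\|_{H^1}\le C\|f^\sharp\|_1$.

### Notation

Write $Y=(Y',Y_n)$, $Q=[-1,1]^{n-1}$ and $T=[-1,1]^n$. Put
$$d(Y)=\operatorname{dist}(Y,\Sigma),\qquad\Gamma(x)=\{Y:|Y-x|<2d(Y)\},\qquad Nw(x)=\sup_{\Gamma(x)}|w|.$$
The cones $\Gamma(x)$ include points on both sides of $\Sigma$. Let $M$ be the uncentered Hardy–Littlewood maximal operator on $\Sigma$, and let $M_sg=(M|g|^s)^{1/s}$. Both $Nw$ and $Mg$ are lower semicontinuous. In Lemmas 1–4 and Proposition 5, $C$ depends only on $n$ and $C_0$.

## 2. Two geometric lemmas

**Lemma 1.** *For $0<\eta<1/10$ there is $\delta=\delta(n,C_0,\eta)>0$ with the following property. If* (H$_\delta$) *holds with $r_0>9n$, and $0\in\Sigma$, then after a rotation:*

*(i) $\Sigma\cap T$ lies in $\{|Y_n|\le\eta\}$ and projects vertically onto $Q$;*

*(ii) there is a compact $E_0\subset\Sigma\cap T$ with $\sigma(\Sigma\cap T\setminus E_0)\le\eta$ such that, for $y,z\in E_0$,*
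$$|z_n-y_n|\le2\eta|z'-y'|\qquad\text{and}\qquad\{Y\in T:Y_n-y_n>|Y'-y'|\}\subset\Gamma(y).$$

*Proof.* Put $\kappa=\eta/(3n)$.

*Claim.* There is $\delta_1=\delta_1(n,C_0,\eta)>0$ such that, if $y\in\Sigma$, $2\rho<r_0$ and $\langle|\nu+e_n|\rangle_{\Sigma(y,2\rho)}\le\delta_1$, then the two caps
$$\{Z\in\overline B(y,\rho):\pm(Z_n-y_n)\ge\kappa\rho\}$$
lie in $\Omega$ and in $\mathbb R^n\setminus\overline\Omega$ respectively.

If not, rescaling gives counterexamples $\Omega_i$ with $y=0$, $\rho=1$ and $\int_{B(0,2)}|\nu_i+e_n|\,d\sigma_i\to0$. By BV compactness we may assume that $1_{\Omega_i}\to\chi$ in $L^1(B(0,2))$ and $\sigma_i\to\mu$ weakly in $B(0,2)$. Then $\nabla\chi=e_n\mu$, so $\chi$ is a nondecreasing $\{0,1\}$-valued function of $Y_n$ alone.

By the lower Ahlfors bound, every point of $B(0,2)$ at which the sets $\Sigma_i$ accumulate belongs to $\operatorname{supp}\mu$. In particular $0\in\operatorname{supp}\mu$. Hence $\chi=1_{\{Y_n>0\}}$ and $\operatorname{supp}\mu\subset\{Y_n=0\}$. So for large $i$ the caps miss $\Sigma_i$. Then $1_{\Omega_i}$ is constant on each cap, and by $L^1$ convergence it equals $\chi$ there. This contradiction proves the Claim.

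Let $S=\Sigma(0,9n)$. Since $|\nu|=1$, the vector $\langle\nu\rangle_S$ is within $\delta$ of a unit vector. After a rotation, $\langle|\nu+e_n|\rangle_S\le2\delta$. For small $\delta$ the Claim applies with $y=0$ and $\rho=3n$. This gives (i), because a vertical segment joining the two caps must meet $\Sigma$.

Let $E_0=\{y\in\Sigma\cap T:M(1_S|\nu+e_n|)(y)\le\delta_1\}$. By the maximal theorem, $\sigma(\Sigma\cap T\setminus E_0)\le C\delta/\delta_1\le\eta$ for small $\delta$. The Claim with $\rho=|z-y|$ gives
$$|z_n-y_n|\le\eta|z-y|\qquad(y\in E_0,\ z\in\Sigma,\ |z-y|\le3n).\tag{1}$$
This implies the first assertion of (ii). For the second, let $Y$ be in the stated cone and put $\rho=|Y-y|$. If $|z-Y|\le\rho/2$, then $|z-y|\le3\rho/2\le3n$ and
$$z_n-y_n>\rho/\sqrt2-\rho/2>\eta|z-y|.$$
So $z\notin\Sigma$ by (1). Thus $d(Y)>\rho/2$. ∎

The set $E_0$ lies on a $1$-Lipschitz graph, and $\sigma(E_0)\ge|Q|-\eta\ge1$. Given a surface ball $\Sigma(x,r)$, apply this at $x$ with $\min(r,r_0)/(10n)$ as the unit of length. It follows that the hypothesis of (F1) holds when $\delta$ is small.

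**Lemma 2.** *Let $q=1-\frac1{2n}$. If $w$ is continuous on $\mathbb R^n\setminus\Sigma$, $x\in\Sigma$ and $r<r_0$, then*
$$\int_{B(x,r)}|w|\,(r/d)^{1/2}\,dY\le Cr^nM_q(Nw)(x).$$

*Proof.* Rescale so that $r=1$. For $\rho=1,\frac12,\frac14,\dots$ consider the layer $\{Y\in B(x,1):\rho/2<d(Y)\le\rho\}$. Let $\{y_i\}$ be a maximal $\rho/4$-separated subset of $\Sigma(x,2)$. The balls $S_i=\Sigma(y_i,\rho/8)$ are disjoint. Put $m_i=\inf_{S_i}Nw$.

If $Y$ is in the layer, a nearest point of $\Sigma$ to $Y$ is within $\rho/4$ of some $y_i$. Then $Y\in B(y_i,2\rho)$, and $Y\in\Gamma(y)$ for all $y\in S_i$, so $|w(Y)|\le m_i$. The layer therefore contributes at most
$$C\rho^{n-\frac12}\sum_im_i\le C\rho^{n-\frac12}\Big(\sum_im_i^q\Big)^{1/q}\le C\rho^{\,n-\frac12-\frac{n-1}q}\Big(\int_{\Sigma(x,3)}(Nw)^q\,d\sigma\Big)^{1/q}.$$
Since $(n-\frac12)q>n-1$, we can sum over $\rho$. ∎

## 3. Subharmonic functions above a graph

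Let $\mathbb T=(\mathbb R/4\mathbb Z)^{n-1}$.

**Lemma 3.** *Let $A\in C^\infty(\mathbb T)$ with $|\nabla A|\le1$, and let $\varphi\in C(\mathbb T)$ with $0\le\varphi\le\Lambda$. Let $h$ be the bounded harmonic function on $\{(x',t)\in\mathbb T\times\mathbb R:t>A(x')\}$ with boundary values $\varphi$. Then for $t>\max A$,*
$$\int_{\mathbb T}h(x',t)\,dx'\le4\int_{\mathbb T}\varphi+\Lambda\int_{\mathbb T}|\nabla A|^2 .$$

*Proof.* By the maximum principle we may assume that $\varphi$ is smooth, so that $h$ is smooth up to the graph. For $t>\max A$, a bounded harmonic function $H$ has an expansion $\sum_\xi c_\xi e^{i\xi\cdot x'-|\xi|t}$. So its horizontal means all equal a constant $H(\infty)$, and $H-H(\infty)$ and $\nabla H$ decay exponentially.

Let $G$ be $t$ minus the bounded harmonic function with boundary values $A$. Put $U=\partial_tG$ and $J=1+|\nabla A|^2$. On the graph $G=0$, so $\nabla G=U\,(-\nabla A,1)$ there. Let $H$ be bounded, harmonic and smooth up to the graph. Green's formula for $H$ and $G$ on $\{A<t<t_1\}$ gives, as $t_1\to\infty$,
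$$|\mathbb T|\,H(\infty)=\int_{\mathbb T}HUJ\,dx',\tag{2}$$
where $H$ and $U$ are evaluated on the graph.

Take $H=1$, and then $H=U$, for which $U(\infty)=1$. We get $\int UJ=\int U^2J=|\mathbb T|$, and hence
$$\int_{\mathbb T}(U-1)^2J=\int_{\mathbb T}(J-1)=\int_{\mathbb T}|\nabla A|^2 .$$
Now take $H=h$ in (2), and use $U\le2+(U-1)^2$ and $J\le2$. ∎

The next lemma is a local version for Lipschitz graphs.

**Lemma 4.** *Let $A:Q\to(-a,a)$ be $1$-Lipschitz, and let $W=\{(x',t)\in T:t>A(x')\}$. Let $w$ be continuous and subharmonic on an open set containing $W$, with $0\le w\le\Lambda$ on $W$. Put $w_0(x')=\limsup_{t\downarrow A(x')}w(x',t)$. If $|X|\le1/4$ and $X_n\ge2a$, then*
$$w(X)\le Ca^{1-n}\int_Q\big(w_0+\Lambda|\nabla A|^2\big)\,dx'+C|X|\int_Ww\,dY .$$

*Proof.* Extend functions from $Q$ to $\mathbb T$ by even reflection in the faces of $Q$. Mollifying $A$ and adding small constants gives $A_i\in C^\infty(\mathbb T)$ with
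$$A<A_i<a,\qquad A_i\to A,\qquad|\nabla A_i|\le1,\qquad\int_{\mathbb T}|\nabla A_i|^2\le\int_{\mathbb T}|\nabla A|^2 .$$
Let $\varphi_i(x')=w(x',A_i(x'))$ on $Q$, and let $h\ge0$ be the function of Lemma 3 for $A_i$ and $\varphi_i$. The mean value property on $B(X,a)$ and Lemma 3 give
$$h(X)\le Ca^{1-n}\int_Q\big(\varphi_i+\Lambda|\nabla A|^2\big)\,dx'.\tag{3}$$

On $T$, let $v=(w-h)_+$ above the graph of $A_i$, and $v=0$ elsewhere. Then $v$ is continuous, subharmonic in the interior of $T$, and at most $w1_W$. By the sub-mean value inequality, $v\le m:=C\int_Ww$ on the cylinder
$$Z=\{|x'|\le\tfrac12,\ 0\le t+a\le\tfrac12\},$$
which contains $X$.

The polynomial $\beta=|x'|^2+n(t+a)-(n-1)(t+a)^2$ is harmonic, and $\beta\ge|x'|^2+(t+a)$ on $Z$. So $\beta\ge0=v$ on the bottom of $Z$, and $\beta\ge1/4$ on the rest of $\partial Z$. By the maximum principle,
$$w(X)-h(X)\le v(X)\le4m\beta(X)\le C|X|\int_Ww .$$
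Add (3) and let $i\to\infty$. Fatou's lemma applied to $\Lambda-\varphi_i$ gives $\limsup_i\int_Q\varphi_i\le\int_Qw_0$. ∎

## 4. The pointwise estimate

**Proposition 5.** *Let $s>1$ and $\varepsilon>0$. There are $\delta>0$ and $K<\infty$, depending only on $n,C_0,s,\varepsilon$, such that* (H$_\delta$) *implies the following. Let $w\ge0$ be continuous and subharmonic on $\mathbb R^n\setminus\Sigma$. Let $g\ge0$ be measurable, with*
$$\limsup_{\Gamma(y)\ni Y\to y}w(Y)\le g(y)\qquad\text{for $\sigma$-a.e. }y\text{ with }y\in\overline{\Gamma(y)}.$$
*Then, whenever $x\in\Sigma$, $X\in\Gamma(x)$ and $|X-x|<r_0/K$,*
$$w(X)\le K\,Mg(x)+\varepsilon\,M_s(Nw)(x).$$

*Proof.* We will choose first a small $\tau\in(0,1/4)$ and then a large $\Lambda$. Put $\eta=\Lambda^{-s}$, take $\delta$ from Lemma 1, and require $K\ge9n/\tau$.

Translate and dilate so that $x=0$ and $|X|=\tau$. Then $r_0>9n$, and we rotate as in Lemma 1. By homogeneity it suffices to prove $w(X)\le K\,Mg(0)+\varepsilon$ when $M_s(Nw)(0)\le1$.

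We have $d(X)>\tau/2$, and by Lemma 1(i) there is a point $(X',t)\in\Sigma$ with $|t|\le\eta$. So $|X_n|\ge\tau/4$ when $\Lambda$ is large. We may assume that $X_n\ge\tau/4$. Indeed, (i) and (1), and hence (ii), are preserved by the reflection $Y_n\mapsto-Y_n$.

Let $E=\{y\in E_0:Nw(y)\le\Lambda\}$. This set is compact. Let $E'\subset Q$ be its vertical projection. Since $\Sigma\cap T$ projects onto $Q$, Chebyshev's inequality gives
$$|Q\setminus E'|\le\sigma(\Sigma\cap T\setminus E)\le\eta+C\Lambda^{-s}\le C\eta.\tag{4}$$
In particular $E\ne\emptyset$ for large $\Lambda$. Define the $1$-Lipschitz function
$$A(x')=\min_{y\in E}\big(y_n+|x'-y'|\big),\qquad x'\in Q,$$
and define $W$ and $w_0$ as in Lemma 4. We check the hypotheses of that lemma and estimate its terms.

* **Height.** By (4), every point of $Q$ is within $C\eta^{1/(n-1)}$ of $E'$. So $|A|\le\eta+C\eta^{1/(n-1)}<a:=\tau/8$ for large $\Lambda$.

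* **Size of $w$.** By Lemma 1(ii), $W\subset\bigcup_{y\in E}\Gamma(y)$. So $W$ misses $\Sigma$, and $w\le\Lambda$ on $W$. Also $\int_Ww\le C$, by Lemma 2 with $r=n$ and the inequality $M_q\le M_s$.

* **Energy.** By Lemma 1(ii), $A(y')=y_n$ for $y\in E$, and $A|_{E'}$ is $2\eta$-Lipschitz. So $|\nabla A|\le2\eta$ at every density point of $E'$ where $A$ is differentiable. With (4), this gives $\int_Q|\nabla A|^2\le C\eta$.

* **Boundary values.** For $y\in E$, the points of $T$ directly above $y$ lie in $\Gamma(y)$. So $w_0(y')\le g(y)$ for $\sigma$-a.e. $y\in E$. Since projection does not increase measure,
$$\int_Qw_0\le\int_Eg\,d\sigma+\Lambda|Q\setminus E'|\le C\,Mg(0)+C\Lambda\eta .$$

As $\Lambda\eta=\Lambda^{1-s}$, Lemma 4 yields
$$w(X)\le C\tau^{1-n}Mg(0)+C\tau^{1-n}\Lambda^{1-s}+C\tau .$$
Choose $\tau$ so that the last term is at most $\varepsilon/2$. Then choose $\Lambda$ large enough for the steps above, and so that the middle term is at most $\varepsilon/2$. Finally take $K=\max(9n/\tau,\,C\tau^{1-n})$. ∎

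## 5. Proof of the Theorem

Put
$$\theta=\frac{n-1}n,\qquad p=\frac1\theta,\qquad s=\frac{1+p}2 .$$
Since $1<s<p$, the operator $M_s$ is bounded on $L^p$ and on $L^{p,\infty}$, with bounds depending only on $n$ and $C_0$. Fix $\varepsilon=\varepsilon(n,C_0)$ so that $L=\varepsilon M_s$ has norm at most $1/2$ on both spaces. Take $\delta$ and $K$ from Proposition 5, with $\delta$ also small enough for (F1) to apply. Both depend only on $n$ and $C_0$. From now on, constants have the dependence stated in the Theorem.

### Part (a)

By (F1), $f\in H^1$ implies $R_jf\in L^1$ for all $j$, which implies $Rf\in L^1$, with the corresponding bounds. For the remaining implication, suppose that $f,Rf\in L^1$, and put
$$u(Y)=\int_\Sigma k(Y-z)f(z)\,d\sigma(z),\qquad w=|u|^\theta .$$
Let $D=\sum_je_j\partial_j$. The kernel $k$ is twice the gradient of the fundamental solution of the Laplacian, and $D^2=-\Delta$. So $u\in L^1_{\rm loc}(\mathbb R^n)$ satisfies
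$$Du=-2f\sigma\tag{5}$$
as a distribution. In particular $Du=0$ and $\Delta u=0$ off $\Sigma$.

**Step 1: $w$ is subharmonic off $\Sigma$.** At a point where $u\ne0$, choose an orthonormal basis $v_1,\dots,v_n$ of $\mathbb R^n$ such that $\nabla|u|$ is a multiple of $v_1$. Since $\sum_jv_j\partial_{v_j}u=Du=0$,
$$|\partial_{v_1}u|^2\le(n-1)\sum_{j>1}|\partial_{v_j}u|^2 .$$
Therefore $|\nabla|u||^2\le|\partial_{v_1}u|^2\le\theta|\nabla u|^2$. As $\theta(2-\theta)\le1$,
$$\Delta w=\theta|u|^{\theta-2}\big(|\nabla u|^2-(2-\theta)|\nabla|u||^2\big)\ge0 .$$
At zeros of $u$ the sub-mean value inequality is trivial.

**Step 2: $Nu\in L^1$.** Let $Y\in\Gamma(y)$ and $\rho=|Y-y|$. For $z\in\Sigma$ we have $|Y-z|>\rho/2$, so
$$\big|k(Y-z)-k(y-z)1_{|y-z|>2\rho}\big|\le\frac{C\rho}{(\rho+|y-z|)^n}.$$
The integral of the right side against $|f(z)|\,d\sigma(z)$ is at most $CMf(y)$. At a Lebesgue point $y$ of $f$, its upper limit as $\rho\to0$ is at most $C|f(y)|$.

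By (F1) it follows that $Nu\in L^{1,\infty}$, that is, $Nw\in L^{p,\infty}$. It also follows that Proposition 5 applies to $w$ with
$$g=(|Rf|+C|f|)^\theta\in L^p .$$

If $X\in\Gamma(x)$ and $|X-x|\ge r_0/K$, then $d(X)>r_0/(2K)$, so $|u(X)|\le c:=Cr_0^{1-n}\|f\|_1$. When $\Sigma$ is unbounded there are no such points, and $c=0$. In both cases,
$$Nw\le\psi+L(Nw),\qquad\text{where }\psi=K\,Mg+c^\theta\text{ and }\|\psi\|_p^p\le C(\|f\|_1+\|Rf\|_1).$$
The operator $L$ is monotone and subadditive, so iteration gives
$$Nw\le\sum_{i<m}L^i\psi+L^m(Nw).$$
As $m\to\infty$, the last term tends to $0$ in $L^{p,\infty}$, hence in measure. So $Nw\le\sum_{i\ge0}L^i\psi$ a.e., and $\|Nw\|_p\le2\|\psi\|_p$. Thus
$$\|Nu\|_1\le C(\|f\|_1+\|Rf\|_1).\tag{6}$$

**Step 3: $f\in H^1$.** Let $x,r,\varphi$ be as in (F2), with $2r<r_0$. Take the Whitney extension of $\varphi$ [St, Ch. VI, §2.2] and multiply it by a cutoff equal to $1$ on $B(x,r)$. This gives a Lipschitz function $\Phi$, supported in $B(x,2r)$, with
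$$\Phi|_\Sigma=\varphi,\qquad|\nabla\Phi|\le Cr^{-1}(r/d)^{1/2}\ \text{ off }\Sigma .$$
By mollification, (5) may be tested against $\Phi$. Using Lemma 2, we get
$$r^{1-n}\Big|\int f\varphi\,d\sigma\Big|=\frac{r^{1-n}}2\Big|\int_{\mathbb R^n}(D\Phi)\,u\,dY\Big|\le CM_q(Nu)(x).$$
If $2r\ge r_0$, the left side is at most $Cr_0^{1-n}\|f\|_1$. Hence
$$f^\sharp\le CM_q(Nu)+Cr_0^{1-n}\|f\|_1,$$
where the last term vanishes if $\Sigma$ is unbounded. Since $q<1$, the operator $M_q$ is bounded on $L^1$. By (6) and (F2), applied to each component, $f\in H^1$ and $\|f\|_{H^1}\le C(\|f\|_1+\|Rf\|_1)$. This proves (a).

### Part (b)

This is the duality argument of [FS]. By (F1), every function $g_0+\sum_j\widetilde R_jg_j$ with bounded $g_j$ is in BMO.

Conversely, let $b\in{\rm BMO}$. By (a), the map $f\mapsto(f,-R_1f,\dots,-R_nf)$ is an isomorphism of scalar $H^1$ onto a subspace of $(L^1)^{n+1}$. Transfer the functional defined by $b$ to this subspace and extend it by the Hahn–Banach theorem. We obtain $g_0,\dots,g_n\in L^\infty$, with $\sum_j\|g_j\|_\infty\le C\|b\|_{\rm BMO}$, such that for every atom $\alpha$,
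$$\int b\alpha\,d\sigma=\int g_0\alpha\,d\sigma-\sum_{j=1}^n\int g_jR_j\alpha\,d\sigma=\int\Big(g_0+\sum_{j=1}^n\widetilde R_jg_j\Big)\alpha\,d\sigma .$$
So $b-g_0-\sum_j\widetilde R_jg_j$ is constant. If $\Sigma$ is compact, the constant atom shows that it is zero. Otherwise we add the constant to $g_0$. ∎
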